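# Imaginaries in the ring of all algebraic integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ring of all algebraic integers has weak elimination of imaginaries once sorts are added for lattices and for their elements modulo radicals of principal ideals. This solves a problem of Derakhshan and Hrushovski.

## 1. Introduction

Let $\widetilde{\mathbb Z}$ be the ring of all algebraic integers. Rumely showed in [Ru] that an irreducible affine variety over $\widetilde{\mathbb Q}$ has a point in $\widetilde{\mathbb Z}$ as soon as it has an integral point at every finite place. From this van den Dries [D1] obtained a description of the definable sets of $\widetilde{\mathbb Z}$ and the decidability of its theory. The theory was studied further by van den Dries and Macintyre [DM], who introduced *good Rumely domains*, and by Prestel and Schmid [PS].

Each localization of $\widetilde{\mathbb Z}$ at a maximal ideal makes $\widetilde{\mathbb Q}$ an algebraically closed valued field. The imaginaries of such fields were classified by Haskell, Hrushovski and Macpherson [HHM]. Fields with finitely many orderings or valuations and a local-global principle were treated by Montenegro [Mo], by Montenegro and Rideau [MR], and by González Leandro [Go].

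Derakhshan and Hrushovski [DH] handled infinitely many valuations in the case of products, and in particular the ring of adeles. They asked for a basis of imaginary sorts for $\widetilde{\mathbb Z}$ [DH, Problem 5.10]. Their Boolean-valued structures satisfy a gluing axiom, which fails in a domain.

Our main result solves this problem. We show (Theorem 4.3) that $\widetilde{\mathbb Z}$ has weak elimination of imaginaries in the following sorts:

- the field $\widetilde{\mathbb Q}$;
- the set of lattices $\Lambda\subseteq\widetilde{\mathbb Q}^{\,n}$, for each $n$;
- the set of triples $(\Lambda,\mathfrak r,\xi)$, for each $n$, where $\Lambda\subseteq\widetilde{\mathbb Q}^{\,n}$ is a lattice, $\mathfrak r$ is the radical of a non-zero principal ideal and $\xi\in\Lambda/\mathfrak r\Lambda$.

The proof applies to every good Rumely domain, for example to the integral closure of $\mathbb F_p[t]$ in $\mathbb F_p(t)^{alg}$. It follows that the finite sets of tuples from these sorts form a basis of imaginary sorts (Corollary 4.4). The finite sets cannot be omitted (Theorem 4.5).

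Our argument has a parallel in [Mo]. There a definable set in one variable is related to an auxiliary structure built from the real closures of the field. The approximation theorem then yields a *canonical decomposition*, whose uniqueness produces a code. Here the auxiliary object is a space of valuations on the algebraic closure of a function field, and the canonical decomposition is a coarsest partition of this space. It exists in every dimension, so the amalgamation argument of [Mo] is not needed. Its construction is analogous to that of the syntactic congruence of a language. The decomposition determines a Galois cover, which we have to descend. Galois data play a comparable role in the imaginaries of PAC fields [Ch].

Section 2 contains the preliminaries on Rumely domains. In Section 3 we introduce the space of valuations and prove the existence of the canonical decomposition. In Section 4 we code this decomposition and deduce the results above.

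## 2. Rumely domains

**Notations and Conventions 2.1.** Let $R$ be a domain with fraction field $K$. We work in the structure $(K,R)$, which is bi-interpretable with the ring $R$.

We write $X$ for the set of maximal ideals of $R$. For $a\in R$ we put $Z(a)=\{\mathfrak m\in X: a\in\mathfrak m\}$, and $\operatorname{rad}(a)$ is the intersection of the ideals in $Z(a)$. Thus $b\in\operatorname{rad}(a)$ if and only if $aR+(1-by)R=R$ for all $y\in R$. In $\widetilde{\mathbb Z}$ this is the usual radical of $aR$.

A subset of $X$ is *small* if it equals $Z(a)$ for some $a\neq0$, and *cosmall* if its complement is small. We denote by $\mathcal B$ the family of small and cosmall sets.

In the language of valued fields, $\mathcal O$ denotes the valuation ring and $\mathcal M$ its maximal ideal. A *basic formula* $\beta(y)$ is a Boolean combination of the conditions $y_i\in\mathcal O$. An *atom* is a conjunction that decides each of these conditions.

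**Fact 2.2.** Let ACVF be the theory of non-trivially valued algebraically closed fields.

1. [Ro] ACVF eliminates quantifiers in the language of rings with the relation $v(x)\le v(y)$. Consequently, algebraic closure in the field sort is field-theoretic. Over a subfield $A$, a definable element of the value group lies in the divisible hull of $v(A^\times)$, and a definable element of the residue field is algebraic over the residue field of $A$.
2. [D2] In a definable family of subsets of affine space, the dimension of the Zariski closure is a definable function of the parameters, uniformly in all models.
3. [HHM], see also [Jo]. ACVF eliminates imaginaries in the field sort, the sorts of $\mathcal O$-lattices $\Lambda$, and the sorts of pairs $(\Lambda,\xi)$ with $\xi\in\Lambda/\mathcal M\Lambda$.

We often use (1) in the following form.

$(*)$ If $c$ is a tuple in a field, then $\varphi(c)$ is equivalent modulo ACVF to $\beta(g(c))$, where $\beta$ is basic and $g$ is a tuple of rational functions over $\mathbb Z$ defined at $c$. Both $\beta$ and $g$ depend only on $\varphi$ and on which of finitely many polynomials vanish at $c$.

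**Definition 2.3.** We call $R$ a *good Rumely domain* if it satisfies the following conditions.

- **(R1)** $K$ is algebraically closed and every finitely generated ideal of $R$ is principal.
- **(R2)** $R\ne K$ and $\operatorname{rad}(0)=0$.
- **(R3)** For all $a,b\in R$ with $a\neq0$, there is a factorization $a=cd$ with $Z(c)\cap Z(b)=\emptyset$ and $Z(d)\subseteq Z(b)$.
- **(R4)** Every non-zero non-unit is a product of two coprime non-units.
- **(R5)** If an irreducible Zariski closed set $W\subseteq K^n$ meets $R_{\mathfrak m}^n$ for every $\mathfrak m\in X$, then it meets $R^n$.

Apart from the form in which (R5) is stated, these are the axioms of [DM].

**Fact 2.4.** The ring $\widetilde{\mathbb Z}$ and the integral closure of $\mathbb F_p[t]$ in $\mathbb F_p(t)^{alg}$ are good Rumely domains. For (R1)–(R4) see [DM]. Condition (R5) is Rumely's theorem [Ru]; see [MB] for a proof covering both cases.

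Under (R1) and (R2), each $K_{\mathfrak m}=(K,R_{\mathfrak m})$ is a model of ACVF. For a valued field formula $\varphi$ and a tuple $c$ in $K$, put
$$[\![\varphi(c)]\!]=\{\mathfrak m\in X: K_{\mathfrak m}\models\varphi(c)\}.$$

**Lemma 2.5.** *Suppose that $R$ satisfies (R1)–(R4).*

1. *$\mathcal B$ is an atomless Boolean algebra, and the small sets form a maximal ideal of it. Every non-empty member of $\mathcal B$ contains a non-empty small set.*
2. *Every cover of a small set by members of $\mathcal B$ has a finite subcover.*
3. *$[\![\varphi(c)]\!]\in\mathcal B$. This set is cosmall if and only if $\varphi(c)$ holds in a model of ACVF that contains $K$ and whose valuation is trivial on $K$.*
4. *The condition $[\![\varphi(c)]\!]\neq\emptyset$ is definable in $(K,R)$, by a formula independent of $R$.*

*Proof.* (1) Small sets are closed under unions, intersections and differences, by products, (R1) and (R3) respectively. By (R2), $X$ is not small. If $\mathfrak m\in A\in\mathcal B$ and $0\neq a\in\mathfrak m$, then $A\cap Z(a)$ is small and non-empty, and it splits by (R4).

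(2) Suppose the sets $A_i\in\mathcal B$ cover $Z(a)$, and write $Z(a)\setminus A_i=Z(a_i)$. No maximal ideal contains $a$ and all the $a_i$. So $a$ and finitely many $a_i$ generate $R$, and the corresponding $A_i$ cover $Z(a)$.

(3) If $c=a/b$ with $a,b$ coprime, then $[\![c\in\mathcal O]\!]=X\setminus Z(b)$ is cosmall. Now use $(*)$.

(4) By the same computation and a disjunctive normal form, it is enough to define the relation $Z(b)\not\subseteq Z(b')$. This relation is $b'\notin\operatorname{rad}(b)$. ∎

Irreducibility is a definable condition on the coefficients of a system of equations. So by (4), condition (R5) is a scheme of first-order sentences, and good Rumely domains form an elementary class. **From now on $R$ is a good Rumely domain.**

A *lattice* is a finitely generated $R$-submodule $\Lambda$ of $K^n$ that spans $K^n$. By (R1) it is free, and so $\Lambda=\bigcap_{\mathfrak m}\Lambda_{\mathfrak m}$.

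**Lemma 2.6.** *Let $X_1,\dots,X_s\in\mathcal B$ partition $X$. Let $\Lambda_1,\dots,\Lambda_s$ be lattices in $K^n$ and let $u_1,\dots,u_s\in K^n$. Then there are a lattice $\Lambda$ and a vector $u$ such that $\Lambda_{\mathfrak m}=(\Lambda_j)_{\mathfrak m}$ and $u-u_j\in\Lambda_{\mathfrak m}$ whenever $\mathfrak m\in X_j$.*

*Proof.* Choose $t\in R\setminus\{0\}$ with $tR^n\subseteq\Lambda_j\subseteq t^{-1}R^n$ and $u_j\in t^{-1}R^n$ for all $j$.

Fix $j$. Either $X_j$ or its complement is some $Z(b)$. Factor $t^2=cd$ as in (R3). Then $c$ and $d$ are coprime, say $1=c'c+d'd$. We have $d'd\in t^2R_{\mathfrak m}$ for $\mathfrak m\in Z(b)$, and $c'c\in t^2R_{\mathfrak m}$ for $\mathfrak m\notin Z(b)$. So one of the two summands, call it $e_j$, is congruent modulo $t^2R_{\mathfrak m}$ to $1$ for $\mathfrak m\in X_j$ and to $0$ for $\mathfrak m\notin X_j$.

Take $\Lambda=tR^n+\sum_j e_j\Lambda_j$ and $u=\sum_j e_ju_j$. ∎

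**Definition 2.7.** The *geometric sorts* of $R$ are $K$ and, for each $n\geq1$:

- the set $S_n=GL_n(K)/GL_n(R)$ of lattices in $K^n$;
- the set $T_n$ of triples $(\Lambda,\mathfrak r,\xi)$, where $\Lambda\in S_n$, $\mathfrak r=\operatorname{rad}(d)$ for some $d\in R\setminus\{0\}$, and $\xi\in\Lambda/\mathfrak r\Lambda$.

We write $\mathcal G$ for their union. A *weak code* of an imaginary $e$ is a finite tuple $g$ from $\mathcal G$ with $g\in\operatorname{acl}^{eq}(e)$ and $e\in\operatorname{dcl}^{eq}(g)$.

Note that the small set $Z(d)$ is coded by $(R,\operatorname{rad}(d),0)\in T_1$.

## 3. The space of valuations of a variety

**Notation 3.1.** Fix an irreducible Zariski closed set $V\subseteq K^n$. Let $x$ be a generic point of $V$ over $K$, and let $\Omega$ be an algebraic closure of $K(x)$.

Let $Y$ be the set of valuations $w$ of $\Omega$, up to equivalence, whose restriction to $K$ has valuation ring $R_{\mathfrak m}$ for some $\mathfrak m\in X$. We write $\pi(w)=\mathfrak m$. By model completeness, $K_{\pi(w)}\preceq(\Omega,w)$. For a tuple $f$ in $\Omega$ put
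$$\langle\varphi(f)\rangle=\{w\in Y:(\Omega,w)\models\varphi(f)\}.$$
These sets form a Boolean algebra $\mathcal C$, which contains $\pi^{-1}(A)$ for all $A\in\mathcal B$. By $(*)$, each member of $\mathcal C$ has the form $\langle\beta(f)\rangle$ with $\beta$ basic.

A *partition* of $Y$ will always mean a finite partition into non-empty members of $\mathcal C$. We denote by $P_f$ the partition into the non-empty sets $\langle\beta(f)\rangle$ with $\beta$ an atom.

**Lemma 3.2.** *Let $f$ be a tuple in $\Omega$ containing $x$, let $W$ be its locus over $K$, and let $\varphi(y)$ be a valued field formula over $K$. Then $\mathfrak m\in\pi\langle\varphi(f)\rangle$ if and only if $\{a\in W:K_{\mathfrak m}\models\varphi(a)\}$ is Zariski dense in $W$. In particular $\pi(U)\in\mathcal B$ for all $U\in\mathcal C$.*

*Proof.* Suppose $w\in\langle\varphi(f)\rangle$ lies over $\mathfrak m$. For each polynomial $g$ not vanishing on $W$, the formula $y\in W\wedge g(y)\neq0\wedge\varphi(y)$ has a solution in $(\Omega,w)$, hence in $K_{\mathfrak m}$.

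Conversely, if the set is dense, then some elementary extension of $K_{\mathfrak m}$ contains a generic point $f'$ of $W$ satisfying $\varphi$. Extend $f\mapsto f'$ to a $K$-embedding of $\Omega$ and pull back the valuation.

The last assertion follows from Fact 2.2(2) and Lemma 2.5(3). ∎

**3.3. Places.** By a *place* we mean a place $\wp:\Omega\to K\cup\{\infty\}$ that is the identity on $K$. Since $K$ is algebraically closed, every point of the locus of a tuple $f$ over $K$ equals $\wp(f)$ for some place $\wp$.

A property holds for *almost all* places if it holds for all places that are finite on some fixed finite subset of $\Omega$. It holds for *densely many* places if, for every finite subset of $\Omega$, it holds for some place finite on that subset.

The ring $\wp^{-1}(R_{\mathfrak m})$ defines an element $\wp^*\mathfrak m$ of $Y$ over $\mathfrak m$. For $U\in\mathcal C$ put
$$U(\wp)=\{\mathfrak m\in X:\wp^*\mathfrak m\in U\}\subseteq\pi(U).$$
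The map $U\mapsto U(\wp)$ is a Boolean homomorphism $\mathcal C\to\mathcal B$, and it sends $\pi^{-1}(A)$ to $A$. The equality
$$\langle\varphi(f)\rangle(\wp)=[\![\varphi(\wp f)]\!]\tag{1}$$
holds when $\varphi$ is basic and $\wp$ is finite on $f$. By $(*)$, for an arbitrary formula $\varphi$ it holds for almost all $\wp$.

We call $U\in\mathcal C$ *large* if $U(\wp)$ is cosmall for almost all $\wp$. Suppose $U=\langle\beta(f)\rangle$ with $\beta$ basic, and $\wp$ is finite on $f$. Then $U(\wp)$ is cosmall exactly when $\beta$ follows from $\bigwedge_i y_i\in\mathcal O$, and this does not depend on $\wp$. Hence the large sets form an ultrafilter of $\mathcal C$. It contains $\pi^{-1}(A)$ for every cosmall $A$.

**Theorem 3.4 (Approximation).** *If $U\in\mathcal C$ is large and $\pi(U)=X$, then $U(\wp)=X$ for densely many places $\wp$.*

*Proof.* Write $U=\langle\beta(f)\rangle$, where $\beta$ is basic and $f$ contains $x$ and a given finite subset of $\Omega$. Let $W\subseteq K^N$ be the locus of $f$.

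The sets $[\![\beta(a)]\!]$ with $a\in W$ are cosmall because $U$ is large, and they cover $X$ by Lemma 3.2. By Lemma 2.5(2) there are $a_1,\dots,a_s\in W$ and a partition of $X$ into members $X_j\subseteq[\![\beta(a_j)]\!]$ of $\mathcal B$. Lemma 2.6 gives $u\in K^N$ with $u-a_j\in R_{\mathfrak m}^N$ for $\mathfrak m\in X_j$.

Thus $W-u$ meets every $R_{\mathfrak m}^N$. By (R5) there is $a\in W$ with $a-u\in R^N$. For $\mathfrak m\in X_j$ we get $a-a_j\in R_{\mathfrak m}^N$, so $a$ and $a_j$ satisfy the same basic formulas in $K_{\mathfrak m}$. Therefore $[\![\beta(a)]\!]=X$, and any place with $\wp(f)=a$ is as required. ∎

**Definition 3.5.** Let $P$ be a partition of $Y$. The *patterns* of a place $\wp$ and of a set $\Sigma\subseteq Y$ are
$$P[\wp]=\{U\in P:U(\wp)\neq\emptyset\},\qquad P[\Sigma]=\{U\in P:U\cap\Sigma\neq\emptyset\}.$$
A subset $I\subseteq P$ is *admissible* if $\bigcup I$ is large and projects onto $X$.

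**Proposition 3.6.** *The pattern $P[\wp]$ is admissible for almost all $\wp$. Conversely, each admissible $I\subseteq P$ equals $P[\wp]$ for densely many $\wp$.*

*Proof.* The union of $P[\wp]$ contains $\wp^*\mathfrak m$ for every $\mathfrak m$. For almost all $\wp$ it also contains the large block of $P$. This gives the first assertion.

Let $I$ be admissible. By Lemmas 2.5(1) and 3.2 we can choose pairwise disjoint non-empty small sets $A_U\subseteq\pi(U)$, for $U\in I$. Let $A$ be their union, and put
$$U'=\bigcup_{U\in I}\big(U\cap\pi^{-1}(A_U)\big)\ \cup\ \Big(\bigcup I\setminus\pi^{-1}(A)\Big).$$
This set is large and projects onto $X$. By Theorem 3.4, $U'(\wp)=X$ for densely many $\wp$. For such a place, $U(\wp)\supseteq A_U$ if $U\in I$, and $U(\wp)=\emptyset$ if $U\in P\setminus I$. ∎

The next statement is a form of the elimination theorem of van den Dries [D1]; see also [DM] and [PS]. We include a proof of the exact version that we use.

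**Proposition 3.7.** *Let $R,R'$ be good Rumely domains, and let $\sigma:A\to A'$ be an isomorphism between algebraically closed subfields of $K$ and $K'$. Suppose that*
$$[\![\beta(c)]\!]\neq\emptyset\iff[\![\beta(\sigma c)]\!]\neq\emptyset$$
*for all basic $\beta$ and all tuples $c$ in $A$. Then $\sigma$ is an elementary map.*

*Proof.* We may assume that $A$ is countable and that both structures are $\aleph_1$-saturated. Maps as in the statement preserve membership in $R$. By $(*)$, they preserve the condition $[\![\varphi(c)]\!]\neq\emptyset$ for every valued field formula $\varphi$. It suffices to show that those with countable domain form a back-and-forth system.

Let $b\in K\setminus A$, and let $f$ be a finite tuple in $A(b)^{alg}$ containing $b$. Its locus $C$ over $A$ is an irreducible curve. Let $\beta_1,\dots,\beta_s$ be the atoms with $[\![\beta_j(f)]\!]\neq\emptyset$. One of them is $\bigwedge_i y_i\in\mathcal O$.

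Let $\psi_j$ be the sentence over $A$ saying that the points of $C$ satisfying $\beta_j$ are Zariski dense in $C$. Since $f$ is not algebraic over $A$, we have $[\![\beta_j(f)]\!]\subseteq[\![\psi_j]\!]$. So the sets $[\![\psi_j]\!]$ are non-empty and cover $X$. The sets $[\![\sigma\psi_j]\!]$ then have the same properties for $R'$.

Apply Notation 3.1 to $R'$ and the curve $\sigma C$. By Lemma 3.2, the sets $\langle\beta_j(x)\rangle$ form an admissible subset of $P_x$. Proposition 3.6 gives a point $f'=\wp(x)$ of $\sigma C$ such that $\beta_1,\dots,\beta_s$ are exactly the atoms $\beta$ with $[\![\beta(f')]\!]\neq\emptyset$.

As $f$ was arbitrary, saturation gives a ring homomorphism $A(b)^{alg}\to K'$ that extends $\sigma$ and preserves all the conditions $[\![\beta(c)]\!]\neq\emptyset$ and their negations. It is an isomorphism onto an algebraically closed subfield. The other direction is symmetric. ∎

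**3.8. Canonical decomposition.** Let $D\subseteq K^n$ be definable with parameters. A partition $P$ of $Y$ *supports* $D$ if there is a family $\mathcal F$ of subsets of $P$ such that, for almost all places $\wp$,
$$\wp(x)\in D\iff P[\wp]\in\mathcal F.$$
Any refinement of a supporting partition also supports $D$. A *canonical decomposition* of $D$ along $V$ is a supporting partition that is refined by every supporting partition.

**Theorem 3.9.** *Every definable set $D\subseteq K^n$ has a unique canonical decomposition $P_D$ along $V$.*

*Proof.* Uniqueness is immediate from the definition.

**Claim 1.** *Some partition supports $D$.*

Suppose not. Then for each finite $f\subseteq\Omega$ containing $x$ there are places $\wp_f,\wp_f'$, finite on $f$, with
$$P_f[\wp_f]=P_f[\wp'_f],\qquad \wp_f(x)\in D,\qquad \wp'_f(x)\notin D.$$
Take an ultrafilter on the set of such $f$ that contains $\{f:f\supseteq f_0\}$ for every $f_0$. Let $(K^*,R^*)$ be the corresponding ultrapower. The two families of places induce $K$-embeddings $\iota,\iota':\Omega\to K^*$.

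If $g\subseteq f$ and $\beta$ is basic, then $\langle\beta(g)\rangle$ is a union of blocks of $P_f$. So by (1), $[\![\beta(\wp_fg)]\!]$ is empty if and only if $[\![\beta(\wp'_fg)]\!]$ is. By Łoś's theorem and Lemma 2.5(4), Proposition 3.7 applies to $\iota'\iota^{-1}$. This map is therefore elementary and fixes $K$. But $\iota(x)$ satisfies the formula defining $D$ and $\iota'(x)$ does not. This proves Claim 1.

Call $\Sigma\subseteq Y$ *full* if $\pi(\Sigma)=X$ and $\Sigma$ meets every large set. Supersets of full sets are full. If $\Sigma$ is full, then $P[\Sigma]$ is admissible for every partition $P$. If $I\subseteq P$ is admissible, then $\bigcup I$ is full.

Let $P$ support $D$ with family $\mathcal F$. For full $\Sigma$, put $\chi(\Sigma)=1$ if $P[\Sigma]\in\mathcal F$, and $\chi(\Sigma)=0$ otherwise.

**Claim 2.** *The function $\chi$ does not depend on $(P,\mathcal F)$.*

Let $(P',\mathcal F')$ be another choice, and let $Q$ refine both $P$ and $P'$. By Proposition 3.6, densely many places satisfy $Q[\wp]=Q[\Sigma]$. So we can choose such a place for which the equivalence in 3.8 holds for both $P$ and $P'$. Then $P[\Sigma]=P[\wp]$ and $P'[\Sigma]=P'[\wp]$, so both definitions give $\chi(\Sigma)=1$ exactly when $\wp(x)\in D$. This proves Claim 2.

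Define an equivalence relation on $Y$ by
$$w\sim w'\iff \chi(\Sigma\cup\{w\})=\chi(\Sigma\cup\{w'\})\ \text{ for every full }\Sigma.$$
By Claim 2, two elements in the same block of any supporting partition are equivalent. By Claim 1, the classes of $\sim$ therefore form a partition $P_D$ of $Y$, and every supporting partition refines it. It remains to see that $P_D$ supports $D$.

**Claim 3.** *If $\Sigma,\Sigma'$ are full and $P_D[\Sigma]=P_D[\Sigma']$, then $\chi(\Sigma)=\chi(\Sigma')$.*

Fix a supporting partition $P$. Choose $w'_1,\dots,w'_s\in\Sigma'$, one in each block of $P[\Sigma']$, and choose $w_i\in\Sigma$ with $w_i\sim w_i'$. Put $\Sigma_i=\Sigma\cup\{w'_1,\dots,w'_i\}$. Then
$$\chi(\Sigma_i)=\chi(\Sigma_{i-1}\cup\{w'_i\})=\chi(\Sigma_{i-1}\cup\{w_i\})=\chi(\Sigma_{i-1}).$$
Since $P[\Sigma_s]=P[\Sigma\cup\Sigma']$, we obtain $\chi(\Sigma)=\chi(\Sigma\cup\Sigma')$. By symmetry this also equals $\chi(\Sigma')$. This proves Claim 3.

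Let $\mathcal F_D=\{P_D[\Sigma]:\Sigma\text{ full},\ \chi(\Sigma)=1\}$. For almost all $\wp$, the set $\Sigma=\bigcup P[\wp]$ is full, and it satisfies $P[\Sigma]=P[\wp]$ and $P_D[\Sigma]=P_D[\wp]$. Hence, for almost all $\wp$,
$$\wp(x)\in D\iff\chi(\Sigma)=1\iff P_D[\wp]\in\mathcal F_D.\qquad∎$$

**Remark 3.10.** Let $\tau$ be an automorphism of $\Omega$ that fixes $x$ and restricts to an automorphism $\sigma$ of $(K,R)$. Then $\tau$ acts on $Y$ and on $\mathcal C$, and it permutes the places by $\wp\mapsto\wp'=\sigma\wp\tau^{-1}$. We have
$$\wp'(x)=\sigma(\wp(x)),\qquad(\tau U)(\wp')=\sigma(U(\wp)).$$
By uniqueness, $\tau P_D=P_{\sigma D}$. In particular, if $\sigma D=D$, then $\tau$ permutes the blocks of $P_D$.

## 4. Elimination of imaginaries in Rumely domains

In this section $(K,R)$ is a monster model. We first code the imaginaries that come from ACVF.

**Proposition 4.1.** *Let $\varepsilon(y,y')$ be a valued field formula without parameters that defines an equivalence relation in every model of ACVF. Then every class of the equivalence relation $[\![\varepsilon(c,c')]\!]=X$ has a weak code.*

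*Proof.* By Fact 2.2(3), in each completion of ACVF the classes of $\varepsilon$ are the fibres of a $\emptyset$-definable map to a product of the sorts listed there. By compactness, finitely many such maps suffice, and they can be selected by sentences. Concatenate them, giving the unused coordinates the values $0$, $\mathcal O^n$ or $(\mathcal O^n,0)$. This gives one map $\gamma=(\gamma_1,\dots,\gamma_q)$ that works in all models.

Fix $c$, and let $s_i(\mathfrak m)$ be $\gamma_i(c)$ computed in $K_{\mathfrak m}$. An automorphism $\sigma$ of $(K,R)$ induces isomorphisms $K_{\mathfrak m}\to K_{\sigma\mathfrak m}$. It fixes the class of $c$ if and only if it fixes all the functions $s_i$. So for each $s=s_i$ it is enough to find a tuple from $\mathcal G$ that determines $s$ and has finite orbit under the stabilizer of $s$.

We represent a field element by itself, a lattice by a basis, and a pair $(\Lambda,\xi)$ by a basis of $\Lambda$ together with an element of the coset $\xi$.

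**Claim.** *There are a partition of $X$ into $X_0,\dots,X_l\in\mathcal B$, with $X_0$ cosmall, and tuples $r_j$ in $K$, such that $r_j$ represents $s(\mathfrak m)$ for all $\mathfrak m\in X_j$.*

The sets $[\![r\text{ represents }\gamma_i(c)]\!]$, for $r$ in $K$, belong to $\mathcal B$ and cover $X$. By Lemma 2.5(2) it suffices to show that one of them is cosmall. By Lemma 2.5(3), we must show that $\gamma_i(c)$ has a representative in $K$ when it is computed in a model of ACVF whose valuation is trivial on $K$.

We use Fact 2.2(1). A $K$-definable field element lies in $K$. If $\Lambda$ is a $K$-definable lattice, then the least valuation of a coordinate of a vector of $\Lambda$ is $K$-definable, hence zero. The same holds for the dual lattice, so $\Lambda=\mathcal O^n$. Finally, a $K$-definable element of $\mathcal O^n/\mathcal M^n$ is the residue of an element of $K^n$. This proves the Claim.

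*Case 1: $s$ takes values in the field.* Merging pieces, we may assume that the $r_j$ are distinct and the $X_j$ non-empty. Then $r_0$ and the set of pairs $(r_j,X_j)$ with $j\geq1$ depend only on $s$, and they determine $s$. Each $X_j$ with $j\ge1$ is small, so it is coded in $T_1$. Any enumeration of these data is as required.

*Case 2: $s$ takes values in lattices.* By Lemma 2.6 there is $\Lambda\in S_n$ with $\Lambda_{\mathfrak m}=s(\mathfrak m)$ for all $\mathfrak m$. It is unique, and it determines $s$.

*Case 3: $s$ takes values in pairs.* By Case 2 we can write $s(\mathfrak m)=(\Lambda_{\mathfrak m},\xi_{\mathfrak m})$ with $\Lambda\in S_n$. By the Claim there are vectors $u_j$ with $u_j\in\xi_{\mathfrak m}$ for $\mathfrak m\in X_j$.

A non-zero vector lies in $\mathfrak m\Lambda_{\mathfrak m}$ only for a small set of $\mathfrak m$. So $u_0$ is the only vector that belongs to $\xi_{\mathfrak m}$ for a cosmall set of $\mathfrak m$. The set $\{\mathfrak m:u_0\notin\xi_{\mathfrak m}\}$ is small; write it as $Z(d)$.

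Apply Lemma 2.6 with the lattice $d\Lambda$ on every piece, the vector $u_j$ on $X_j\cap Z(d)$, and the vector $0$ on $X\setminus Z(d)$. We obtain $u\in\Lambda$ with $u\in\xi_{\mathfrak m}$ for all $\mathfrak m\in Z(d)$. Since $\Lambda$ is free, the set of all such $u$ is a coset $\xi$ of $\operatorname{rad}(d)\Lambda$. The tuple $\big(u_0,(\Lambda,\operatorname{rad}(d),\xi)\big)$ depends only on $s$, and it determines $s$. ∎

Now fix a definable set $D\subseteq K^n$, and put
$$E=\operatorname{acl}^{eq}(\ulcorner D\urcorner)\cap\mathcal G,\qquad k=E\cap K.$$
Let $H$ be the group of automorphisms of $(K,R)$ that fix $E$ pointwise, and let $H_D$ be the stabilizer of $D$ in $H$.

The field $k$ is algebraically closed. An imaginary with finite $H_D$-orbit lies in $\operatorname{acl}^{eq}(\ulcorner D\urcorner)$. In particular, by elimination of imaginaries in algebraically closed fields, every $H_D$-invariant Zariski closed set is defined over $k$.

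**Lemma 4.2.** *Let $V\subseteq K^n$ be irreducible and defined over $k$, and use Notation 3.1. There is a tuple $z$ in $\Omega$, containing $x$ and algebraic over $k(x)$, such that every block of $P_D$ has the form $\langle\varphi(z,c)\rangle$ with $c$ in $K$.*

*Proof.* Let $F=K(x)$. By Remark 3.10, $\operatorname{Aut}(\Omega/F)$ permutes the blocks of $P_D$. The kernel $N$ of this action is open, because the blocks are defined with finitely many parameters. So $N=\operatorname{Aut}(\Omega/L)$ for a unique finite Galois extension $L$ of $F$.

Let $U=\langle\beta(f)\rangle$ be a block. The finite set $Nf$ is defined in the field $\Omega$ by a formula $\theta(y)$ with parameters in $L$. Since $U$ is $N$-invariant,
$$U=\langle\exists y\,(\theta(y)\wedge\beta(y))\rangle.$$
It therefore suffices to show that $L=F(y_0)$ for some $y_0$ algebraic over $k(x)$, and to take $z=(x,y_0)$.

Write $L=F(y)$, where the minimal polynomial of $y$ has coefficients in $K[x]$. Write this polynomial as $p(x,c,T)$, where $p$ has integer coefficients and is monic in $T$, and $c$ is a tuple in $K$.

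For $j\geq1$, let $C_j$ be the set of tuples $c'$ in $K$ such that $p(x,c',T)$ has a root $y'$ with
$$y'=q(x,y)/g(x),\qquad y=q'(x,y')/g'(x),$$
for some polynomials $q,q',g,g'$ over $K$ of degree at most $j$ with $g(x)g'(x)\neq0$. After clearing denominators, these are polynomial equations and inequations in $c'$ and in the coefficients of $q,q',g,g'$. So $C_j$ is constructible.

Each $\sigma\in H_D$ extends to an automorphism $\tau$ of $\Omega$ fixing $x$. By Remark 3.10, $\tau$ permutes the blocks of $P_D$. It therefore normalizes $N$, and $\tau L=L$. Hence $\tau y$ is a root of $p(x,\sigma c,T)$ that generates $L$ over $F$, and $\sigma c\in\bigcup_jC_j$. The orbit $H_Dc$ is the set of realizations of a type over a countable set, so by saturation it is contained in a single $C_j$.

The Zariski closure $W$ of this orbit is $H_D$-invariant, hence defined over $k$. The set $C_j\cap W$ is constructible and dense in $W$, so it contains a dense open subset of $W$. Since $k$ is algebraically closed, the $k$-points of $W$ are dense in $W$. So $C_j$ contains a tuple $c_0$ from $k$. The corresponding root $y_0$ of $p(x,c_0,T)$ is algebraic over $k(x)$ and generates $L$. ∎

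**Theorem 4.3.** *The theory of a good Rumely domain, and in particular the theory of $\widetilde{\mathbb Z}$, has weak elimination of imaginaries in the geometric sorts.*

*Proof.* With the notation above, we must show that $\ulcorner D\urcorner\in\operatorname{dcl}^{eq}(E)$, that is, that $D$ is $H$-invariant. We prove by Noetherian induction that $D\cap V$ is $H$-invariant for every Zariski closed set $V\subseteq K^n$ defined over $k$. The irreducible components of $V$ are defined over $k$, so we may assume that $V$ is irreducible.

Take $z$ as in Lemma 4.2, and let $V'$ be its locus over $K$. Since $z$ has transcendence degree $\dim V$ over both $k$ and $K$, the variety $V'$ is defined over $k$. So each $\sigma\in H$ extends to an automorphism $\tilde\sigma$ of $\Omega$ fixing $z$. For any such extension,
$$\tilde\sigma\langle\varphi(z,c)\rangle=\langle\varphi(z,\sigma c)\rangle.$$
This defines an action of $H$ on the sets of this form, and $H_D$ permutes the blocks of $P_D$ by Remark 3.10.

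**Claim.** *Every block of $P_D$ is fixed by $H$.*

Let $U=\langle\varphi(z,c)\rangle$ be a block. Let $b$ be the tuple of coefficients of a system of equations for $V'$ over $k$. Write $V'_t$ for the zero set of the same system with coefficients $t$. Let $\varepsilon(u,t;u',t')$ say that $t=t'$ and that the Zariski closure of
$$\{a\in V'_t:\ \neg(\varphi(a,u)\leftrightarrow\varphi(a,u'))\}$$
is empty or has dimension less than $\dim V'$. By Fact 2.2(2) this is a valued field formula. It defines an equivalence relation in every model of ACVF. By Lemma 3.2,
$$\langle\varphi(z,c)\rangle=\langle\varphi(z,c')\rangle\iff[\![\varepsilon(c,b;c',b)]\!]=X.$$

Let $e$ be the class of $(c,b)$ for the relation $[\![\varepsilon]\!]=X$. An element of $H$ fixes $U$ if and only if it fixes $e$. Since $U$ has finite $H_D$-orbit, $e\in\operatorname{acl}^{eq}(\ulcorner D\urcorner)$. By Proposition 4.1, $e$ has a weak code, and this code lies in $E$. So $H$ fixes $e$, and hence $U$. This proves the Claim.

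Let $\mathcal F_D$ witness that $P_D$ supports $D$, and put
$$D'=\{a\in V:\ P_D[\wp]\in\mathcal F_D\text{ for every place }\wp\text{ with }\wp(x)=a\}.$$
For $\sigma\in H$, the map $\wp\mapsto\sigma\wp\tilde\sigma^{-1}$ is a bijection from the places with $\wp(x)=a$ to those with $\wp(x)=\sigma a$. By the Claim and Remark 3.10, it preserves $P_D[\wp]$. Thus $D'$ is $H$-invariant.

The equivalence $\wp(x)\in D\iff P_D[\wp]\in\mathcal F_D$ holds for all places that are finite on a certain finite subset of $\Omega$. This subset is integral over $K[x,1/g(x)]$ for some polynomial $g$ with $g(x)\neq0$. So the equivalence holds for every place such that $\wp(x)$ is a point of $V$ where $g\ne0$. Hence $D'$ and $D\cap V$ agree outside the zero set of $g$.

Let $V_1$ be the Zariski closure of their symmetric difference. It is a proper closed subset of $V$. It is $H_D$-invariant, hence defined over $k$. By induction $D\cap V_1$ is $H$-invariant, and therefore so is
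$$D\cap V=(D'\setminus V_1)\cup(D\cap V_1).\qquad∎$$

**Corollary 4.4.** *Let $\approx$ be a $\emptyset$-definable equivalence relation on $\widetilde{\mathbb Z}^m$. There are an integer $N$, a finite product $G$ of geometric sorts, and a $\emptyset$-definable map $h$ from $\widetilde{\mathbb Z}^m$ to the subsets of $G$ with at most $N$ elements, such that $a\approx a'$ if and only if $h(a)=h(a')$. The same holds in every good Rumely domain.*

*Proof.* Work in the monster model. Each class $e$ has a weak code $g$, and $e$ is interdefinable with the finite set of conjugates of $g$ over $e$. By compactness, the quotient is a disjoint union of finitely many $\emptyset$-definable sets, each with a $\emptyset$-definable injection into the subsets of bounded size of a product of geometric sorts. Combine these maps by padding with $\emptyset$-definable elements and recording the piece by a tuple of zeros and ones. ∎

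Finally we show that "weak" cannot be removed from Theorem 4.3.

**Theorem 4.5.** *Let $X_0$ be a non-empty small set. There is no map $h$, definable with parameters, from $\{A\in\mathcal B:A\subseteq X_0\}$ to a product of geometric sorts such that $h(A)=h(A')$ exactly when $A'\in\{A,X_0\setminus A\}$.*

*Proof.* Suppose that $h$ exists. Represent a lattice by a basis, and a triple $(\Lambda,\operatorname{rad}(d),u+\operatorname{rad}(d)\Lambda)$ by a basis of $\Lambda$ together with $d$ and $u$. Two tuples $r,r'$ then represent the same element of the target of $h$ exactly when $[\![\varepsilon(r,r')]\!]=X$, for a suitable equivalence relation $\varepsilon$ of ACVF. For $T_n$, this relation says that the $\mathcal O$-lattices coincide, that $d\in\mathcal M\leftrightarrow d'\in\mathcal M$, and that $d\in\mathcal M\rightarrow u-u'\in\mathcal M\Lambda$.

For $t\in K$ put $A(t)=X_0\cap[\![t\in\mathcal O]\!]$. Every member of $\mathcal B$ contained in $X_0$ has this form. Let $D$ be the set of pairs $(t,r)$ such that $r$ represents $h(A(t))$.

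Since $\mathcal B$ is atomless, some elementary extension contains a point $x=(t,r)$ of $D$ such that $A(t)$ splits every non-empty member of $\mathcal B$ contained in $X_0$. Apply Notation 3.1 to the locus of $x$ over $K$, taking $\Omega$ inside this extension. Choose $f\supseteq x$ such that $P=P_f$ supports $D$, with family $\mathcal F$. Let $I$ consist of the sets $\langle\beta(f)\rangle$, for the atoms $\beta$ such that $[\![\beta(f)]\!]\neq\emptyset$ in the extension.

A formula over $K$ that is satisfied by a tuple $g$ of $\Omega$ is also satisfied by a $K$-point of the locus of $g$, and such a point equals $\wp(g)$ for some place $\wp$. So for every non-empty $A\subseteq X_0$ in $\mathcal B$, densely many places satisfy
$$\wp(x)\in D,\qquad P[\wp]=I,\qquad A(\wp t)\text{ splits }A.$$
It follows that $I$ is admissible and that $I\in\mathcal F$. Put $W=\bigcup I$, $W^+=W\cap\langle t\in\mathcal O\rangle$ and $W^-=W\setminus W^+$. Then $\pi(W^+)$ and $\pi(W^-)$ meet every such $A$. As they belong to $\mathcal B$, both contain $X_0$.

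Partition $X_0$ into $X_1,\dots,X_4\in\mathcal B$ so that each $X_i$ meets every non-empty set $\pi(U)\cap X_0$ with $U\in I$. When $A$ is a union of two of the $X_i$, put
$$W_A=\big(W^+\cap\pi^{-1}(A)\big)\cup\big(W^-\cap\pi^{-1}(X_0\setminus A)\big)\cup\big(W\setminus\pi^{-1}(X_0)\big).$$
This set is large and projects onto $X$. It meets every block in $I$, because each of these blocks lies in $W^+$ or in $W^-$. Let $r_A$ be a tuple in $K$ representing $h(A)$.

**Claim.** $W_A\subseteq\langle\varepsilon(r,r_A)\rangle$.

Let $Q$ be the partition generated by $P$, $W_A$ and $\langle\varepsilon(r,r_A)\rangle$. Its blocks inside $W_A$ form an admissible set $J$. By Proposition 3.6 we can choose $\wp$ with $Q[\wp]=J$ for which (1) holds for $\varepsilon(r,r_A)$ and the equivalence in 3.8 holds for $P$. Then $P[\wp]=I$, so $\wp(x)\in D$. Also $W_A(\wp)=X$, so $A(\wp t)=A$. Hence $[\![\varepsilon(\wp r,r_A)]\!]=X$. By (1), every block in $J$ lies in $\langle\varepsilon(r,r_A)\rangle$. This proves the Claim.

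If $\mathfrak m\notin A\,\triangle\,A'$, then $W_A$ and $W_{A'}$ have the same non-empty fibre over $\mathfrak m$. By the Claim, $K_{\mathfrak m}\models\varepsilon(r_A,r_{A'})$. Now take
$$A=X_1\cup X_2,\qquad A'=X_1\cup X_3,\qquad A''=X_2\cup X_4.$$
Since $A''=X_0\setminus A'$, we may choose $r_{A''}=r_{A'}$. The sets $A\,\triangle\,A'$ and $A\,\triangle\,A''$ are disjoint, so $\varepsilon(r_A,r_{A'})$ holds at every $\mathfrak m$. Thus $h(A)=h(A')$, although $A'$ is neither $A$ nor $X_0\setminus A$. This is a contradiction. ∎

## References

[Ch] Z. Chatzidakis, *Amalgamation of types in pseudo-algebraically closed fields and applications*, J. Math. Log. 19 (2019).

[DH] J. Derakhshan and E. Hrushovski, *Imaginaries, products and the adele ring*, arXiv:2309.11678, version of January 2026.

[D1] L. van den Dries, *Elimination theory for the ring of algebraic integers*, J. reine angew. Math. 388 (1988), 189–205.

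[D2] L. van den Dries, *Dimension of definable sets, algebraic boundedness and Henselian fields*, Ann. Pure Appl. Logic 45 (1989), 189–209.

[DM] L. van den Dries and A. Macintyre, *The logic of Rumely's local-global principle*, J. reine angew. Math. 407 (1990), 33–56.

[Go] B. González Leandro, *Imaginaries in perfect bounded pseudo algebraically closed fields with finitely many independent valuations*, arXiv:2604.00123.

[HHM] D. Haskell, E. Hrushovski and D. Macpherson, *Definable sets in algebraically closed valued fields: elimination of imaginaries*, J. reine angew. Math. 597 (2006), 175–236.

[Jo] W. Johnson, *On the proof of elimination of imaginaries in algebraically closed valued fields*, Notre Dame J. Form. Log. 61 (2020), 363–381.

[MB] L. Moret-Bailly, *Groupes de Picard et problèmes de Skolem I*, Ann. Sci. École Norm. Sup. 22 (1989), 161–179.

[Mo] S. Montenegro, *Imaginaries in bounded pseudo real closed fields*, arXiv:1411.7645.

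[MR] S. Montenegro and S. Rideau, *Imaginaries, invariant types and pseudo p-adically closed fields*, arXiv:1802.00256.

[PS] A. Prestel and J. Schmid, *Existentially closed domains with radical relations*, J. reine angew. Math. 407 (1990), 178–201.

[Ro] A. Robinson, *Complete Theories*, North-Holland, 1956.

[Ru] R. Rumely, *Arithmetic over the ring of all algebraic integers*, J. reine angew. Math. 368 (1986), 127–133.
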